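\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\sgn}{\mathrm{sgn}}
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title[Linear constituents for alternating groups]{The least number of linear
constituents in Sylow restrictions of characters of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we find the least number of distinct linear constituents in
the restriction to a Sylow $p$-subgroup of an irreducible character of $\fA_n$
of degree divisible by $p$. For $p=2$ we also classify the irreducible characters
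with exactly two linear constituents, confirming a prediction of Gustavsson and Law.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$ and let $\chi\in\Irr(G)$.
When $\chi(1)$ is prime to $p$, the linear constituents of $\chi_P$ sometimes
yield canonical McKay bijections, as in \cite{G}. For the other characters,
Giannelli and Navarro \cite{GN} made the following prediction.

\begin{conj}
If $p$ divides $\chi(1)$, then the number of distinct linear constituents of
$\chi_P$ is either zero or at least $p$.
\end{conj}

They showed that for the symmetric group $\fS_n$ this number is always at least
$p$, and Giannelli \cite[Theorem A]{Gia} proved the same for the alternating
group $\fA_n$. More is now known about $\fS_n$. For $p\geq5$, Giannelli and Law
\cite{GiL} gave precise information on the characters lying over a given linear
character of $P$. For all $p$, Gustavsson and Law \cite{GuL} classified the
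irreducible characters of $\fS_n$ with at most $p$ linear constituents. They left
the case of $\fA_n$ open, and for $p=2$ they proposed an answer on the basis of
computations \cite[Remark 1.4]{GuL}.

In this note we replace the bound $p$ of \cite{Gia} by the best possible one for
each $n$. Throughout, we write the $p$-adic expansion of $n$ as
$$n=q_1+\cdots+q_t+a,\qquad q_1\geq\cdots\geq q_t\geq p,\qquad 0\leq a<p,$$
where the $q_i$ are powers of $p$, none occurring more than $p-1$ times. Let $Q_n$
be a Sylow $p$-subgroup of $\fA_n$. For a character $\phi$ of $\fA_n$, let
$\ell(\phi)$ be the number of distinct linear constituents of $\phi_{Q_n}$. Put
$V(t,j)=\sum_{i=0}^j\binom ti(p-1)^i$ and
$$b_p(n)=\begin{cases}
V(t,\lfloor a/2\rfloor+1)&\text{if $a>0$},\\
V(t,2)&\text{if $a=0$ and $p$ is odd},\\
\binom{t+2}{2}&\text{if $p=2$ and $n\equiv0\pmod 4$},\\
\binom{t+2}{2}-1&\text{if $p=2$ and $n\equiv2\pmod 4$}.
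\end{cases}$$

\begin{thmA}
Let $p$ be a prime and let $n\geq\max\{5,p\}$. Then
$$\min\{\ell(\phi)\ :\ \phi\in\Irr(\fA_n),\ p\mid\phi(1)\}=b_p(n),$$
with the following exceptions for $p=2$: the minimum is $4$ if $n=5$, it is $2$
if $n=8$, and it is $3$ if $n=2^k+2$.
\end{thmA}

Hence the bound $p$ is never attained when $t\geq2$. For fixed $p$ the true
minimum tends to infinity with $t$, which has order $\log n$ for almost all $n$.

Our second result is the classification proposed in \cite{GuL}. It makes no
assumption on the degree.

\begin{thmB}
Let $p=2$ and $\phi\in\Irr(\fA_n)$. Then $\ell(\phi)=2$ if and only if $\phi$ is
the restriction of $\chi^\la$, where either
\begin{itemize}
\item[(i)] $n=8$ and $\la=(5,3)$, or
\item[(ii)] $n=2^k+1$ and $\la=(n-x,1^x)$, with $k\geq3$ and $1\leq x\leq 2^{k-1}-2$.
\end{itemize}
In these cases both linear constituents have multiplicity $1$.
\end{thmB}

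There are also bounds that grow with the character. The \emph{level} of a
partition $\la$ is $e(\la)=|\la|-\max\{\la_1,\la_1'\}$. We assign the same level
to the irreducible constituents of $(\chi^\la)_{\fA_n}$.

\begin{thmC}
Let $n\geq p$ and let $\phi\in\Irr(\fA_n)$ have level $e\geq1$. If $p$ is odd,
assume that $p$ divides $\phi(1)$.
\begin{itemize}
\item[(i)] If $p$ is odd or $t\geq3$, then $\ell(\phi)\geq V(t,e)$. Equality holds
if $p$ is odd and $e<p$.
\item[(ii)] If $p=2$, then $\ell(\phi)$ is at least the number of
$y\in\mathbb Z^t$ such that
$$0\leq y_i<q_i/2\ \text{ for all $i$},\qquad e-t-a<y_1+\cdots+y_t\leq e.$$
If $t\geq2$ and $e<q_t/2$, then this number is $\binom{e+t}{t}-\binom{e-a}{t}$,
and it is attained by the character labelled by $(n-e,1^e)$.
\end{itemize}
\end{thmC}

Odd primes are treated by a short induction in Section \ref{sec:odd}. For
$p\geq5$, Theorem C(i) can also be extracted from the results described in
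\cite[Section 2]{GiL}. Most of the work concerns $p=2$, where distinct linear
characters of a Sylow subgroup of $\fS_n$ may agree on $Q_n$, and characters of
degree $2$ may split. This case occupies Sections \ref{sec:two}, \ref{sec:tech}
and \ref{sec:C}. The main tools taken from earlier work are the results of
\cite{GuL} for $\fS_n$ when $t=1$, and the halving of partitions used in
\cite{GN} and \cite{Gia}. We do not settle the Conjecture for arbitrary finite
groups.

\section{Background}

Standard facts on partitions and the Littlewood--Richardson rule can be found in
\cite{James} and \cite{JK}. We write $\la'$ for the conjugate of $\la$, so that
$\la$ has $\la_1'$ parts. The \emph{hooks} are the partitions
$h_n(x)=(n-x,1^x)$. The other non-empty partitions, called \emph{non-hooks}, are
those containing $(2,2)$. Note that $\beta\subseteq\la$ implies
$e(\beta)\leq e(\la)$. In particular non-hooks have level at least $2$.

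\subsection{Characters of $\fS_n$ and $\fA_n$}
For $\beta\subseteq\la$ let $\chi^{\la/\beta}=\sum_\alpha c^\la_{\alpha\beta}\chi^\alpha$
be the skew character. We call $\alpha$ a \emph{constituent} of $\la/\beta$ if
$c^\la_{\alpha\beta}>0$. The non-zero row lengths of $\la/\beta$, arranged in
decreasing order, always form a constituent.

\begin{lem}\label{lem:basic}
Let $\la$ be a partition of $n$ and let $\gamma\subseteq\la$.
\begin{itemize}
\item[(i)] If $e(\la)\geq j$ and $2j<m\leq n$, then $\la$ contains a partition of
$m$ of level at least $j$.
\item[(ii)] If $\rho$ is a constituent of $\la/\gamma$ and $\beta\subseteq\rho$,
then some constituent of $\la/\beta$ contains $\gamma$.
\item[(iii)] If $\la/\gamma$ has at least three nodes and is not a single row or
column, then it has a constituent of positive level.
\end{itemize}
\end{lem}

\begin{proof}
For (i) it suffices to take $m=n-1$ and $\la_1\geq\la_1'$. If $e(\la)>j$, delete
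any removable node. Otherwise $\la_1=n-j\geq j+2$, and we delete the last node of
the first row. Part (ii) follows from transitivity of restriction. For (iii),
consider the row lengths of the diagram and of its conjugate. They give the
required constituent unless no two nodes share a row or a column. In that case
$\chi^{\la/\gamma}$ is the regular character.
\end{proof}

The character $\chi^{h_n(x)}$ is the $x$-th exterior power of $\chi^{(n-1,1)}$.
Its restriction to a Young subgroup $\fS_{n_1}\times\cdots\times\fS_{n_s}$ is
therefore
\begin{equation}\label{eq:hook}
\sum_{y}\binom{s-1}{x-|y|}\,\chi^{h_{n_1}(y_1)}\times\cdots\times\chi^{h_{n_s}(y_s)},
\end{equation}
where $0\leq y_i<n_i$ and $|y|=y_1+\cdots+y_s$.

A partition $\la$ of $2r$ has an even number of odd parts. Let $\Delta(\la)\vdash r$
be obtained by halving every part, rounding up the first half of the odd parts and
rounding down the others.

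\begin{thm}[{\cite[Theorem 3.9]{GN}}]\label{thm:half}
If $\la\vdash2r$, then $(\chi^\la)_{\fS_r\times\fS_r}$ contains
$\chi^{\Delta(\la)}\times\chi^{\Delta(\la)}$.
\end{thm}

\subsection{Linear constituents}
Fix the Sylow $p$-subgroup $P_n=P_{q_1}\times\cdots\times P_{q_t}$ of $\fS_n$, and
take $Q_n=P_n\cap\fA_n$. For a partition or skew diagram $\la$ of size $n$, let
$L(\la)$ be the set of linear constituents of $(\chi^\la)_{P_n}$. Let $N(\la)$ be
the number of distinct restrictions to $Q_n$ of the members of $L(\la)$, and put
$\ell(\la)=\ell((\chi^\la)_{\fA_n})$. Two linear characters of $P_n$ agree on
$Q_n$ exactly when they are equal or differ by $\sgn$. The numbers $|L(\la)|$,
$N(\la)$ and $\ell(\la)$ are unchanged when $\la$ is conjugated. For a partition
$\rho$ of size at least $m$, we define $L_m(\rho)$ and $N_m(\rho)$ in the same way
from the character $(\chi^\rho)_{\fS_m}$. Thus $L_m(\rho)$ is the union of the
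sets $L(\beta)$ over all $\beta\subseteq\rho$ of size $m$.

\begin{lem}\label{lem:alt}
Let $n\geq3$ and let $\phi\in\Irr(\fA_n)$ lie under $\chi^\la$. If $p=2$ or
$p\mid\phi(1)$, then $\ell(\phi)=\ell(\la)$. Moreover $\ell(\la)\geq N(\la)$, with
equality if $p$ is odd or $t\geq2$.
\end{lem}

\begin{proof}
Suppose that $\chi^\la$ splits on $\fA_n$. By \cite[2.5.12 and 2.5.13]{JK}, its
two constituents differ only on certain non-identity elements of odd order, on
which $\chi^\la$ takes the value $\pm1$. If such an element lies in $Q_n$, then $p$
is odd and $p\nmid\chi^\la(1)$. This proves the first assertion.

The inequality is clear, and so is equality for odd $p$. Let $p=2$. A linear
character of $Q_n$ which does not extend to $P_n$ induces to some
$\delta\in\Irr(P_n)$ of degree $2$ with $\delta\cdot\sgn=\delta$. If $t\geq2$, then
$\delta=\delta_1\times\cdots\times\delta_t$ has a linear factor. This factor is not
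fixed by multiplication by $\sgn$, so no such $\delta$ exists.
\end{proof}

For a power $q\geq4$ of $2$, put $\sigma_q=(q/2,2,1^{q/2-2})$. This partition is
self-conjugate. The next statement is contained in \cite[Theorems A and 3.1]{GN}
and \cite[Theorems 1.1 and 1.2]{GuL}.

\begin{thm}\label{thm:known}
Let $\la\vdash n$. Then $L(\la)$ is not empty, and the following hold.
\begin{itemize}
\item[(i)] Let $p$ be odd, $n\geq p$ and $e(\la)\geq1$. Then $|L(\la)|\geq p$, unless
$n$ is a power of $p$ and $e(\la)=1$, or $p=3$ and $\la=(2,2)$.
\item[(ii)] Let $p=2$, let $n$ be a power of $2$ and let $\la$ be a non-hook. Then
$|L(\la)|\geq2$, with equality exactly when $\la$ is $\sigma_n$, $(5,3)$, $(3,3,2)$
or $(2^3,1^2)$.
\end{itemize}
\end{thm}

Our inductions on $t$ rest on the next two lemmas. In both of them $t\geq2$,
$q=q_1$ and $m=n-q$, so that $P_n=P_q\times P_m$.

\begin{lem}\label{lem:fibre}
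Let $\la\vdash n$ and let $\rho$ be a partition of size at least $m$. Suppose that
every $\beta\subseteq\rho$ of size $m$ lies in $\la$ and satisfies
$|L(\la/\beta)|\geq c$. Then
$$N(\la)\ \geq\ N_m(\la)+(c-1)N_m(\rho)\ \geq\ c\,N_m(\rho).$$
\end{lem}

\begin{proof}
Choose $N_m(\la)$ characters $\eta\in L_m(\la)$ with distinct restrictions to
$Q_m$, in such a way that $N_m(\rho)$ of them lie in $L_m(\rho)$. For each chosen
$\eta$ there is some $\theta\in\Lin(P_q)$ with $\theta\times\eta\in L(\la)$, by
Theorem \ref{thm:known}. There are at least $c$ such $\theta$ if
$\eta\in L_m(\rho)$. When $p=2$, we have $\eta\cdot\sgn\neq\eta$, and these two
characters are not both chosen. Hence the characters $\theta\times\eta$ have
distinct restrictions to $Q_n$.
\end{proof}

\begin{lem}\label{lem:step}
Let $\la\vdash n$ and $1\leq j\leq e(\la)$. Assume that $q\geq5$, $m\geq2j-1$ and
$n\geq2j+6$. Then the hypothesis of Lemma \ref{lem:fibre} holds with $c=p$, for
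some $\rho$ such that $|\rho|\geq n-4$ and $e(\rho)\geq j-1$.
\end{lem}

\begin{proof}
We may assume that $\la_1\geq\la_1'$. Suppose first that $\la$ is a hook or that
$e(\la)=j$. Obtain $\rho$ from $\la$ by deleting the last node of the first row
and the last node of the last row. Then $e(\rho)=e(\la)-1$. Let
$\beta\subseteq\rho$ have size $m$. The diagram $\la/\beta$ is disconnected: this
is clear for hooks, and if $e(\la)=j$ then $\beta_1\geq m-j+1\geq j\geq\la_2$. So
$\chi^{\la/\beta}$ is induced from an intransitive subgroup of $\fS_q$. By Mackey's
formula, its restriction to $P_q$ is a sum of characters induced from maximal
subgroups. One summand, induced from $M$ say, has a linear constituent $\theta$.
It then contains the $p$ characters $\theta\xi$ with $\xi\in\Irr(P_q/M)$.

Otherwise $\la$ is a non-hook and $e(\la)\geq j+1$. Let $\rho$ be the constituent
of $\la/(2,2)$ given by the row lengths. Then $\rho_1\leq\max\{\la_1-2,\la_3\}$ and
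$\rho_1'\leq\la_1'$. Both $\la_3$ and $\la_1'$ are at most $n/2$, so
$$e(\rho)\geq\min\{e(\la)-2,\ n/2-4\}\geq j-1.$$
By Lemma \ref{lem:basic}(ii), each $\la/\beta$ has a non-hook constituent. Now apply
Theorem \ref{thm:known}.
\end{proof}

\section{The proofs of Theorems A and B}

\subsection{Odd primes}\label{sec:odd}
Here $p$ is odd, so that $\ell(\la)=N(\la)=|L(\la)|$.

\begin{prop}\label{prop:odd}
If $t\geq2$ and $(p,n)\neq(3,6)$, then $N(\la)\geq V(t,e(\la))$ for all
$\la\vdash n$.
\end{prop}

\begin{proof}
We may assume that $\la_1\geq\la_1'$. The case $e(\la)=0$ is trivial. The
restriction of $\chi^{(n-1,1)}$ contains the trivial character. For each $i$ it
also contains the $p-1$ non-trivial characters of the top quotient $C_p$ of
$P_{q_i}=P_{q_i/p}\wr C_p$. This settles the case $e(\la)=1$. Now let $e(\la)\geq2$
and put $j=\min\{t,e(\la)\}$, so that $V(t,e(\la))=V(t,j)$.

If $p=3$ and $n\in\{7,8\}$, then $\la$ contains $(4,2)$, $(4,1,1)$, $(3,3,1)$ or
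$(3,2,2)$. In each case the restriction to $\fS_3\times\fS_3$ has constituents
whose factors have degrees $(1,1)$, $(1,2)$, $(2,1)$ and $(2,2)$. So all $9$
linear characters of $P_n$ occur.

In all other cases the inequalities in Lemma \ref{lem:step} hold. Let $\rho$ be as
in that lemma. Suppose that $t=2$. By Lemma \ref{lem:basic}(i), $\rho$ contains a
partition of positive level, of size $q_2+1$ if $p\geq5$ and of size $q_2+2$ if
$p=3$. Since $P_m=P_{q_2}$, Theorem \ref{thm:known}(i) gives $N_m(\rho)\geq p$.
Hence $N(\la)\geq p^2=V(2,2)$ by Lemma \ref{lem:fibre}.

For $t\geq3$ we use induction. Put $m^*=7$ if $(p,m)=(3,6)$ and $m^*=m$ otherwise.
Then $P_{m^*}=P_m$ and $2(t-1)<m^*\leq|\rho|$. By Lemma \ref{lem:basic}(i), $\la$
and $\rho$ contain partitions of $m^*$ of levels at least $\min\{j,t-1\}$ and
$j-1$ respectively. Lemma \ref{lem:fibre} now gives
\begin{equation}\label{eq:rec}
N(\la)\geq V(t-1,j)+(p-1)V(t-1,j-1)=V(t,j).
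\end{equation}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorems A and C for odd $p$]
Let $\phi$ have degree divisible by $p$ and level $e$. It lies under $\chi^\la$ for
some $\la=(n-e,\mu)$ with $\mu\vdash e$. If $t=1$, then $\ell(\phi)\geq p=V(1,e)$
by \cite[Theorem A]{Gia}. If $(p,n)=(3,6)$, then $\phi(1)=9$ and $\phi_{Q_6}$ is the
regular character. In the other cases Lemma \ref{lem:alt} and Proposition
\ref{prop:odd} apply. So $\ell(\phi)\geq V(t,e)$ in every case.

Suppose that $e<p$ and let $\theta=\theta^1\times\cdots\times\theta^t\in L(\la)$.
The character $\chi^\la$ occurs in the permutation character on $e$-tuples of
distinct points. Hence $\theta$ is trivial on the pointwise stabiliser in $P_n$ of
some $e$ points, and at most $e$ of the $\theta^i$ are non-trivial. For each $i$,
one of the $p$ conjugate factors of the base group of $P_{q_i}$ fixes these
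points, so $\theta^i$ is trivial on the base group. Thus $\ell(\phi)\leq V(t,e)$,
and Theorem C follows.

Put $j=\lfloor a/2\rfloor+1$ if $a>0$ and $j=2$ if $a=0$. Then $j<p$. It remains to
show that $j$ is the least level of a character of degree divisible by $p$. The
Frobenius degree formula, applied with $e+1$ rows, gives
$$\chi^{(n-e,\mu)}(1)=\frac{\chi^\mu(1)}{e!}\prod_{i=1}^e(n-d_i),\qquad
d_i=\mu_i+e-i\in\{0,\ldots,2e-1\}.$$
Let $e<j$. If $a>0$, then $d_i<a$ for all $i$. If $a=0$, then the degree is $1$ or
$n-1$. In both cases it is prime to $p$. For $e=j$, take $\mu=(j)$ if $a$ is odd or
zero, and $\mu=(j-1,1)$ otherwise. As $n\geq2j$, this gives a partition
$(n-j,\mu)$. Some $d_i$ equals $a$, so its degree is divisible by $p$.
\end{proof}

\subsection{The prime $2$}\label{sec:two}
From now on $p=2$. Let $q\geq2$ be a power of $2$. The characters of odd degree of
$\fS_q$ are those labelled by hooks. By \cite[Theorem 1.1]{G}, the restriction of
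$\chi^{h_q(y)}$ to $P_q$ has a unique linear constituent $\theta_y$, of
multiplicity $1$, and $\theta_0,\ldots,\theta_{q-1}$ are the distinct linear
characters of $P_q$. Clearly $\theta_y\cdot\sgn=\theta_{q-1-y}$. By
\eqref{eq:hook}, $\theta_y$ restricts to
$\theta_{\lfloor y/2\rfloor}\times\theta_{\lfloor y/2\rfloor}$ on the base group
of $P_q=P_{q/2}\wr C_2$. So $\theta_y$ takes the value $-1$ on the $q/2$ disjoint
transpositions of $P_q$ when $y\geq q/2$. Pieri's rule then shows, for
$|\la|\geq q$, that
\begin{equation}\label{eq:row}
\theta_y\in L_q(\la)\ \text{ and }\ \la_1>|\la|-q/2\quad\Longrightarrow\quad y<q/2.
\end{equation}

We record the case $q=8$. The characters induced from $\theta_0,\ldots,\theta_3$
correspond to the symmetric and exterior plethystic squares of $s_4+s_{22}$ and
$s_{31}$. Writing $[\la]$ for $\chi^\la$, a direct calculation gives
\begin{align*}
\theta_0^{\fS_8}&=[8]+2[6,2]+[5,2,1]+2[4,4]+2[4,2,2]+[3,3,1,1]+[2^4],\\
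\theta_1^{\fS_8}&=[7,1]+[6,2]+[5,3]+[5,2,1]+[4,3,1]+[4,2,2]+[3,2,2,1],\\
\theta_2^{\fS_8}&=[6,1,1]+[5,3]+[5,2,1]+[4,3,1]+[4,2,1,1]+[3,3,2],\\
\theta_3^{\fS_8}&=[6,2]+[5,2,1]+[5,1^3]+[4,4]+[4,3,1]+[4,2,2]+[3,3,1,1].
\end{align*}
The other four are obtained by conjugating the partitions. In particular
\begin{equation}\label{eq:eight}
\begin{gathered}
L(5,3)=\{\theta_1,\theta_2\},\qquad L(3,3,2)=\{\theta_2,\theta_5\},\\
L(4,4)=\{\theta_0,\theta_3,\theta_7\},\qquad L(6,2)=\{\theta_0,\theta_1,\theta_3\},\\
|L(5,2,1)|=|L(4,3,1)|=4.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:w}
We have $L(2,2)=\{\theta_0,\theta_3\}$. For $q\geq8$, the set $L(q-2,2)$ consists
of $\theta_0$, $\theta_1$ and exactly one further character.
\end{lem}

\begin{proof}
The first statement is immediate. Let $q=2r\geq8$, $v=\chi^{(r-1,1)}$ and
$w=\chi^{(r-2,2)}$. The restriction of $\chi^{(q-2,2)}$ to $\fS_r\times\fS_r$ is
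$$1\times1+v\times1+1\times v+w\times1+1\times w+v\times v.$$
Its linear constituents of the form $\theta\times\theta$ are $\theta_0\times\theta_0$
and $\theta_1\times\theta_1$, and the latter occurs once. By induction the former
occurs in $w\times1$ and in $1\times w$. These two are interchanged by $P_q$, so
both extensions of $\theta_0\times\theta_0$ occur.
\end{proof}

The next lemma accounts for the linear characters of $Q_q$ which do not extend to
$P_q$.

\begin{lem}\label{lem:new}
Let $q=2r\geq4$ and $\la\vdash q$. If $(\chi^\la)_{P_r\times P_r}$ contains
$\theta\times(\theta\cdot\sgn)$ for some $\theta\in\Lin(P_r)$, then
$\ell(\la)\geq N(\la)+2\geq3$. Otherwise $\ell(\la)=N(\la)$.
\end{lem}

\begin{proof}
The linear characters of $Q_q$ which do not extend come in pairs. Each pair forms
the restriction of some $\delta\in\Irr(P_q)$ of degree $2$ with
$\delta\cdot\sgn=\delta$. An irreducible character of degree $2$ of $P_r\wr C_2$ is
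induced from $\theta\times\eta$ with $\theta\neq\eta$ linear. It is fixed by
multiplication by $\sgn$ exactly when $\eta=\theta\cdot\sgn$.
\end{proof}

Together with \eqref{eq:hook}, this shows that
\begin{equation}\label{eq:hookQ}
\ell(h_q(x))=1\ \text{ if }x\notin\{r-1,r\},\qquad \ell(h_q(x))\geq3\ \text{ otherwise}.
\end{equation}

\begin{prop}\label{prop:power}
Let $\la$ be a non-hook of size $q=2r\geq8$. Then $\ell(\la)\geq3$, except that
$\ell(5,3)=\ell(2^3,1^2)=2$ and $\ell(3,3,2)=1$.
\end{prop}

\begin{proof}
For $q=8$, the condition of Lemma \ref{lem:new} requires a constituent
$\chi^\alpha\times\chi^\beta$ with $\{\alpha,\beta\}=\{(3,1),(2,1,1)\}$ or with
$\alpha\in\{(4),(2,2)\}$ and $\beta\in\{(2,2),(1^4)\}$. By the
Littlewood--Richardson rule, neither $(5,3)$ nor $(3,3,2)$ has one. So the
exceptional values follow from \eqref{eq:eight}. We exclude these partitions from
now on.

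If $\la_1>r$, then $N(\la)=|L(\la)|\geq3$ by \eqref{eq:row} and Theorem
\ref{thm:known}(ii). We may therefore assume that $\la_1,\la_1'\leq r$. The diagram
$\sigma_q/(r-1,1)$ consists of two isolated nodes and a column, so it has the
constituent $(2,1^{r-2})=(r-1,1)'$. Hence $\ell(\sigma_q)\geq3$ by Lemma
\ref{lem:new}. Now let $\la\neq\sigma_q$. After conjugating, we may assume that
$\la_2\geq\la_2'$. Then $\la_2\geq3$.

We claim that it suffices to find a non-hook
$\alpha\in\{\Delta(\la),\Delta(\la')\}$ other than $(5,3)$ and $(2^3,1^2)$. If
$L(\alpha)$ contains both $\theta$ and $\theta\cdot\sgn$ for some $\theta$, then
$\ell(\la)\geq3$ by Theorem \ref{thm:half} and Lemma \ref{lem:new}. If it does not,
then $\alpha$ is not self-conjugate, so $|L(\alpha)|\geq3$ by Theorem
\ref{thm:known}(ii). For each $\theta\in L(\alpha)$, some extension of
$\theta\times\theta$ lies in $L(\la)$ or in $L(\la')$. No two of these extensions
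differ by $\sgn$, so $N(\la)\geq3$. This proves the claim.

Observe that if $\mu_2\geq3$, then $\Delta(\mu)$ is a hook only when
$\mu=(\mu_1,3,2^c)$ with $\mu_1$ odd. For $\mu=\la$, this would give $c\leq1$ and
$q\leq r+5$, and so $\la=(3,3,2)$. Hence $\Delta(\la)$ is a non-hook. It is not
$(5,3)$, because $\la_1\leq r$. Finally suppose that $\Delta(\la)=(2^3,1^2)$. Then
$\mu=\la'$ is a partition of $16$ with at most four parts and $\mu_1\leq8$. Thus
$\mu_2\geq3$, and $\mu$ is not of the form $(\mu_1,3,2^c)$. So $\Delta(\mu)$ is a
non-hook with at most four rows and four columns, and we take
$\alpha=\Delta(\mu)$.
\end{proof}

The remaining ingredient deals with $t\geq2$. Its proof is given in Section
\ref{sec:tech}.

\begin{prop}\label{prop:main}
Let $n$ be even with $t\geq2$, and let $\la\vdash n$ satisfy $\la_1\geq\la_1'$.
\begin{itemize}
\item[(i)] If $e(\la)=1$, then $N(\la)=t+1$.
\item[(ii)] If $e(\la)\geq2$ and $n=q_1+2$, then $N(\la)\geq3$. Equality holds for
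$\la=h_n(n/2-1)$.
\item[(iii)] If $e(\la)\geq2$ and $n\neq q_1+2$, then $N(\la)\geq b_2(n)$, except
that $N(n-2,1,1)=5$ when $t=2$. Equality holds for $(n-2,2)$, and also for
$(n-2,1,1)$ when $t\geq3$.
\end{itemize}
In particular $N(\la)\geq t+1$ whenever $e(\la)\geq1$.
\end{prop}

\begin{proof}[Proof of Theorem B, and of Theorem A for $p=2$]
By Lemma \ref{lem:alt} we may work with $\ell(\la)$. For $n\leq5$ the character
tables show that $\ell(\phi)\in\{1,3,4\}$. The only irreducible character of even
degree of $\fA_5$ restricts to the regular character of $Q_5$.

\smallskip
\textbf{(a)} Let $n=q=2r\geq8$ be a power of $2$. Theorem B follows from
\eqref{eq:hookQ} and Proposition \ref{prop:power}, the multiplicities being read
from the characters $\theta_y^{\fS_8}$. Since hooks label characters of odd degree,
we also obtain the lower bound in Theorem A. Here we note that $(3,3,2)$ splits
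into characters of degree $21$. For $q=8$ the bound is attained by $(5,3)$, of
degree $28$. For $q\geq16$, Lemmas \ref{lem:w} and \ref{lem:new}, with
\eqref{eq:row} applied to $P_q$ and $P_r$, give $\ell(q-2,2)=3$. The degree
$q(q-3)/2$ is even.

\smallskip
\textbf{(b)} Let $n=q+1$ with $q=2r\geq8$ a power of $2$, so that $Q_n=Q_q$. A
non-hook $\la\vdash n$ contains a non-hook of size $q$. Hence $\ell(\la)\geq3$ by
Proposition \ref{prop:power}, unless possibly $\la$ or $\la'$ is one of
$$(6,3),\quad(5,4),\quad(5,3,1),\quad(4,3,2),\quad(3,3,3).$$
The first four contain $(6,2)$, $(4,4)$, $(5,2,1)$ and $(4,3,1)$ respectively, so
again $\ell(\la)\geq3$. Also $\ell(3,3,3)=\ell(3,3,2)=1$. For $1\leq x\leq r$, the
character $\chi^{h_n(x)}$ restricts to $\chi^{h_q(x-1)}+\chi^{h_q(x)}$. By
\eqref{eq:hookQ}, it has two linear constituents on $Q_n$, each of multiplicity
$1$, if $x\leq r-2$, and at least three otherwise. This proves Theorem B.
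Theorem A follows from \cite[Theorem A]{Gia} and the example $(n-1,1)$.

\smallskip
\textbf{(c)} Let $t\geq2$. If $n$ is odd and $e(\la)\geq1$, then $\la$ contains a
partition of $n-1$ of positive level. Since $P_n=P_{n-1}$, Proposition
\ref{prop:main} gives $\ell(\la)\geq t+1=b_2(n)$. By \eqref{eq:hook}, equality holds
for $(n-1,1)$, which has even degree. Thus, for either parity of $n$, we have
$\ell(\la)\geq3$ whenever $e(\la)\geq1$. This completes the proof of Theorem B.

Finally let $n$ and $\chi^\la(1)$ be even. Then $e(\la)\geq2$. The exception in
Proposition \ref{prop:main}(iii) has $4\mid n$, so its degree $(n-1)(n-2)/2$ is
odd. The lower bound in Theorem A follows. It is attained by $h_n(n/2-1)$ if
$n=q_1+2$, by $(n-2,2)$ if $4\mid n$, and by $(n-2,1,1)$ otherwise. None of these
is self-conjugate. Their degrees $\binom{q_1+1}{q_1/2}$, $n(n-3)/2$ and
$(n-1)(n-2)/2$ are even in the respective cases.
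\end{proof}

\section{The proof of Proposition \ref{prop:main}}\label{sec:tech}

Call a partition of a power of $2$ \emph{good} if it is a non-hook and is not
listed in Theorem \ref{thm:known}(ii). A good partition $\alpha$ has
$|L(\alpha)|\geq3$. We begin with two preliminary facts.

\begin{lem}\label{lem:good}
Let $q\geq4$ be a power of $2$, and let $\rho$ be a partition of size at least $q+2$.
\begin{itemize}
\item[(i)] If $q\geq8$ and $\rho$ is a non-hook, then $\rho$ contains a good
partition of $q$.
\item[(ii)] If $e(\rho)\geq1$, then $N_q(\rho)\geq2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $|\rho|=q+2$ and $\rho_1\geq\rho_1'$. Put
$u=\max\{q/2+1,6\}$. If $\rho_1\geq u$, then $\rho$ contains $(u,2)$. If $\rho_1<u$
and $q\geq16$, then $\rho$ has at least three nodes outside its first row and
column, so it contains $(3,3)$ or $(2,2,2)$. In both cases, every partition of $q$
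containing the named partition is good. If $q=8$ and $\rho_1\leq5$, then $\rho$
contains one of $(4,4)$, $(5,2,1)$, $(4,3,1)$ and $(4,2,2)$.

(ii) Let $\rho$ be a non-hook. For $q\geq8$ we apply (i). For $q=4$, it contains
$(2,2)$ and one of $(3,1)$ and $(2,1,1)$, and this suffices. Now let $\rho$ be a
hook. The integers $y$ with $h_q(y)\subseteq\rho$ form an interval, which either
has at least three elements or is $\{0,1\}$ or $\{q-2,q-1\}$. So it is not
contained in any set $\{y,q-1-y\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We use induction on $t$, and write $q=q_1$ and $m=n-q$. Label
$\theta_{y_1}\times\cdots\times\theta_{y_t}\in\Lin(P_n)$ by $y=(y_1,\ldots,y_t)$.
Multiplication by $\sgn$ changes $|y|$ to $n-t-|y|$.

\smallskip
\textbf{(a)} Suppose that $\la=h_n(x)$, where $1\leq x\leq n/2-1$. By
\eqref{eq:hook},
$$L(\la)=\{y\ :\ 0\leq y_i<q_i,\ \ x-t<|y|\leq x\}.$$
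If $2x<n-t$, then $N(\la)=|L(\la)|$. Taking $x=1$ gives (i). Now let $x\geq2$.

Assume that $t=2$. For $i<q$ there are $\min\{i+1,m\}$ labels with $|y|=i$. Hence
$$N(\la)=\begin{cases}\min\{x,m\}+\min\{x+1,m\}&\text{if }x<n/2-1,\\
m+m/2&\text{if }x=n/2-1.\end{cases}$$
For $m=2$ these values are $4$ and $3$. For $m\geq4$ the value is $5$ if $x=2$,
and at least $6=b_2(n)$ otherwise.

Assume that $t\geq3$, and put $[k]=1+z+\cdots+z^{k-1}$. Then $|L(\la)|$ is the
coefficient of $z^x$ in $[t][q_1]\cdots[q_t]$. This polynomial has degree $n-1$.
It is symmetric and unimodal, being a product of symmetric unimodal polynomials
with non-negative coefficients. Its coefficient of $z^2$ is the number of labels
with $|y|\leq2$, which is $b_2(n)$. This settles the case $2x<n-t$, including
equality for $x=2$. If $2x\geq n-t$, then every choice of $y_2,\ldots,y_t$ satisfies
$$q>x-(y_2+\cdots+y_t)\geq\frac{q-m+t}{2}-1>1.$$
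So each choice extends to at least three members of $L(\la)$. Therefore
$$N(\la)\geq\tfrac32\,q_2\cdots q_t\geq\tfrac32\cdot2^{t(t-1)/2}>b_2(n).$$

\smallskip
\textbf{(b)} From now on $\la$ is a non-hook. Suppose that $m=2$. If $q\geq8$, then
$\la$ contains a good partition of $q$, so $|L(\la/\beta)|\geq3$ for some
$\beta\vdash2$. The same holds for $(4,2)$ and $(3,2,1)$, since in both cases
$\la/(2)$ has constituents $(2,2)$ and $(3,1)$. Lemma \ref{lem:fibre}, with
$\rho=\beta$, gives $N(\la)\geq3$. The only case left is $\la=(3,3)$. Here
$L(\la)=\{(1,0),(0,1),(3,1)\}$ and $N(\la)=3$. This proves (ii). We may now assume
that $m\geq4$, so that $q\geq8$.

\smallskip
\textbf{(c)} Suppose that $\la=(n-2,2)$. Then $\chi^\la$ is the permutation
character on $2$-subsets minus that on points. Write $v_i=\chi^{(q_i-1,1)}$ and
$w_i=\chi^{(q_i-2,2)}$, viewed as characters of
$\fS_{q_1}\times\cdots\times\fS_{q_t}$. The restriction of $\chi^\la$ to this
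subgroup is
$$\binom t2\cdot1+\sum_{q_i\geq4}\big((t-1)v_i+w_i\big)+\sum_{q_i=2}(t-2)v_i+\sum_{i<k}v_iv_k.$$
If $q_t=2$ then $t\geq3$, so every $v_i$ occurs. Lemma \ref{lem:w} gives
$$|L(\la)|=1+t+\binom t2+|\{i:q_i\geq4\}|=b_2(n).$$
By \eqref{eq:row}, all these characters have $y_1<q/2$. Hence $N(\la)=b_2(n)$. We
assume from now on that $\la\neq(n-2,2)$.

\smallskip
\textbf{(d)} Suppose that $n=12$. We must show that $N(\la)\geq6$. If $\la$ is
$(9,3)$, $(8,4)$ or $(7,5)$, then $\la/(6,2)$ has constituents $(4)$ and $(3,1)$.
So Lemma \ref{lem:fibre} applies with $\rho=(4,1)$ and $c=3$. Next,
$$(\chi^{(6,6)})_{\fS_8\times\fS_4}=\chi^{(6,2)}\times\chi^{(4)}+\chi^{(5,3)}\times\chi^{(3,1)}+\chi^{(4,4)}\times\chi^{(2,2)}.$$
By \eqref{eq:eight}, $L(6,6)$ has four members with $y_2=0$ and two with $y_2=1$.
These remain distinct on $Q_{12}$.

Otherwise $\la$ has at least three parts, and $\la/(2,2)$ has a constituent $\rho$
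of positive level by Lemma \ref{lem:basic}(iii). By Lemma \ref{lem:good}(ii),
$L_4(\rho)$ meets both $\{\theta_0,\theta_3\}$ and $\{\theta_1,\theta_2\}$. Each
member of $L_4(\rho)$ is the second factor of at least two members of $L(\la)$, by
Lemma \ref{lem:basic}(ii) and Theorem \ref{thm:known}(ii). Moreover $\la$ contains
$(5,2,1)$ or $(4,3,1)$. So by \eqref{eq:eight}, some linear character of $P_4$ is
the second factor of at least four members of $L(\la)$. We take this character
and a member of $L_4(\rho)$ from the other pair, and obtain $N(\la)\geq4+2$.

\smallskip
\textbf{(e)} In the remaining cases $q\geq16$ or $n=14$. Put $u=\max\{q/2+1,6\}$.
As in the proof of Lemma \ref{lem:good}(i), we can choose $\gamma\subseteq\la$ as
follows:
$$\gamma=\begin{cases}(u,2)&\text{if }\la_1\geq u,\\
(3,3)\text{ or }(2,2,2)&\text{if $\la_1<u$ and $q\geq16$},\\
\text{a good partition of $8$}&\text{if $\la_1<u$ and $n=14$}.\end{cases}$$
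Then $|\gamma|\leq q$, and every partition of $q$ containing $\gamma$ is good. The
diagram $\la/\gamma$ has $d\geq u$ nodes. We claim that it is not a single row or
column. This is clear if $\la_1'\leq\la_1<u$. If $\la_1\geq u$, the claim could
only fail for $\la=(n-2,2)$ or $\la=(u,2,1^d)$. The first has been excluded, and
the second has $\la_1'>\la_1$.

By Lemma \ref{lem:basic}, $\la/\gamma$ has a constituent $\rho$ of positive level,
and $\la/\beta$ has a good constituent for every $\beta\subseteq\rho$ of size $m$.
Lemma \ref{lem:fibre} gives
$$N(\la)\geq N_m(\la)+2N_m(\rho)\geq3N_m(\rho).$$
If $t=2$, then $q\geq16$ and $|\rho|\geq m+2$. So $N(\la)\geq6=b_2(n)$ by Lemma
\ref{lem:good}(ii).

Let $t\geq3$. Then $\rho$ contains a partition of $m$ of positive level, so
$N_m(\rho)\geq t$ by induction. Also $\la$ contains a non-hook of size $m$. If
$m=q_2+2$, then $t=3$ and induction gives $N(\la)\geq3+6=b_2(n)$. Otherwise it gives
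$$N(\la)\geq b_2(m)+2t\geq b_2(m)+t+1=b_2(n).$$
This completes the proof.
\end{proof}

\section{The proof of Theorem C}\label{sec:C}

Only the case $p=2$ remains. For a partition $\nu$ and an integer $r\geq2|\nu|$,
write $\nu[r]=(r-|\nu|,\nu_1,\nu_2,\ldots)$. The case $\varepsilon=0$ of the next
lemma is well known; see \cite[Section 2]{GiL}.

\begin{lem}\label{lem:LR}
Let $|\kappa|=|\alpha|+|\beta|+\varepsilon$ with $\varepsilon\in\{0,1\}$, and
suppose that $\chi^\kappa$ contains $\chi^\alpha\times\chi^\beta$ on restriction.
If $r>2|\alpha|$ and $s>2|\beta|$, then $\chi^{\kappa[r+s]}$ contains
$\chi^{\alpha[r]}\times\chi^{\beta[s]}$ on restriction.
\end{lem}

\begin{proof}
Choose $\alpha^+\supseteq\alpha$ of size $|\alpha|+\varepsilon$ with
$c^\kappa_{\alpha^+\beta}>0$. We fill $\kappa[r+s]/\alpha[r]$ as follows. Put $1$
in each node of the first row, and in the node corresponding to $\alpha^+/\alpha$
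if there is one. In the other nodes put a Littlewood--Richardson filling of
$\kappa/\alpha^+$ of type $\beta$, with every entry increased by $1$. The extra
$1$ lies in one of the first $|\alpha|+1\leq r-|\alpha|$ columns, so there is no
entry above it. The first row has $s-|\beta|-\varepsilon\geq|\beta|$ entries, so
the lattice condition holds. This is a Littlewood--Richardson filling of type
$\beta[s]$.
\end{proof}

\begin{lem}\label{lem:SDR}
Let $q\geq2$ be a power of $2$, let $\mu$ be a partition, and let $0\leq k\leq|\mu|$
with $k<q/2$. Then there are partitions $\nu^w\subseteq\mu$ of size $w$ and
pairwise distinct characters $\eta_w\in L(\nu^w[q])$, for $0\leq w\leq k$.
\end{lem}

\begin{proof}
We use induction on $q$. The case $k=0$ is trivial, so let $q=2r\geq4$. Apply
Theorem \ref{thm:half} to a subpartition of $\mu$ of size $2\lfloor k/2\rfloor$,
and apply the inductive hypothesis to its half. For $0\leq u\leq k/2$ we obtain
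partitions $\alpha^u\vdash u$ and distinct characters $\zeta_u\in L(\alpha^u[r])$,
such that $\chi^\mu$ contains $\chi^{\alpha^u}\times\chi^{\alpha^u}$ on restriction.

Fix $u$ and put $\beta=\alpha^u[r]$. For $w\in\{2u,2u+1\}$ with $w\leq k$, let $E_w$
be the set of extensions of $\zeta_u\times\zeta_u$ to $P_q$ which lie in
$L(\nu[q])$ for some $\nu\subseteq\mu$ of size $w$. By Lemma \ref{lem:LR}, there is
$\kappa^w\subseteq\mu$ of size $w$ such that $\chi^{\kappa^w[q]}$ contains
$\chi^\beta\times\chi^\beta$. So $E_w$ is not empty. It suffices to show that, if
$2u+1\leq k$, then $E_{2u}\cup E_{2u+1}$ contains both extensions. We can then
choose distinct $\eta_{2u}\in E_{2u}$ and $\eta_{2u+1}\in E_{2u+1}$.

Put $\kappa=\kappa^{2u+1}$, and let $\psi$ be the character of $\fS_q$ induced
from the character $1\times\chi^\kappa$ of $\fS_{q-2u-1}\times\fS_{2u+1}$. The
stabiliser in $W=\fS_r\wr C_2$ of a set of odd size lies in the base group. So
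$\psi_W$ is induced from the base group. As $\psi$ contains $\chi^{\kappa[q]}$,
both extensions of $\chi^\beta\times\chi^\beta$ to $W$ occur in $\psi_W$. Between
them they contain both extensions of $\zeta_u\times\zeta_u$ to $P_q$. By Pieri's
rule, the constituents of $\psi$ have the form $\chi^{\nu[q]}$ with
$\nu\subseteq\kappa$. Those containing $\chi^\beta\times\chi^\beta$ satisfy
$q-|\nu|\leq2\beta_1=q-2u$. Hence $|\nu|\in\{2u,2u+1\}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem C for $p=2$]
(i) We show that $N(\la)\geq V(t,e(\la))$ for all $\la\vdash n$ when $t\geq3$. We
have $V(3,1)=4$, and $V(3,e)\leq8$ for all $e$. So the case $t=3$ follows from
Proposition \ref{prop:main}. If $n$ is odd, we first use Lemma \ref{lem:basic}(i)
to pass to a subpartition of size $n-1$ and level at least $\min\{e(\la),2\}$. For
$t\geq4$ and $e(\la)\geq1$, Lemma \ref{lem:step} applies with
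$j=\min\{t,e(\la)\}$. The inductive step \eqref{eq:rec} is then valid as it
stands, with $m^*=m$.

(ii) Let $\phi$ lie under $\chi^\la$, where $\la=(n-e,\mu)$, and let $y$ be as in
the statement. Put $\mu^0=\mu$. For $i=1,\ldots,t$, apply Lemma \ref{lem:SDR} to
$q_i$ and $\mu^{i-1}$ with $k=\min\{|\mu^{i-1}|,q_i/2-1\}$. Let $\alpha^i$ and
$\xi_i\in L(\alpha^i[q_i])$ be the partition and character with index $w=y_i$. Let
$\mu^i$ be a constituent of $\mu^{i-1}/\alpha^i$. We fix all these choices so that
$\mu^{i-1}$, and the output of the lemma for it, depend only on
$y_1,\ldots,y_{i-1}$. Then $\xi(y)=\xi_1\times\cdots\times\xi_t$ determines
$y_1,y_2,\ldots,y_t$ in turn.

If $a=1$, append $q_{t+1}=1$ and $\alpha^{t+1}=\emptyset$. The restriction of
$\chi^\mu$ contains $\chi^{\alpha^1}\times\cdots\times\chi^{\alpha^{t+a}}$, and
$e-|y|\leq t+a-1$ points are left over. So there are partitions
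$\kappa^1=\alpha^1,\kappa^2,\ldots,\kappa^{t+a}=\mu$ such that $\chi^{\kappa^{i+1}}$
contains $\chi^{\kappa^i}\times\chi^{\alpha^{i+1}}$, with at most one point left
over at each step. Since $q_i\geq2y_i+2$, we have $q_1+\cdots+q_i>2|\kappa^i|$ for
$i\leq t$. Repeated use of Lemma \ref{lem:LR} shows that $\xi(y)\in L(\la)$. By
\eqref{eq:row}, each $\xi_1$ is trivial on transpositions. Hence the characters
$\xi(y)$ remain distinct on $Q_n$, and the bound follows.

If $e<q_t/2$, the conditions $y_i<q_i/2$ are automatic, and the number of tuples is
$\binom{e+t}{t}-\binom{e-a}{t}$. By \eqref{eq:hook} this equals $|L(h_n(e))|$. When
$t\geq2$, Lemma \ref{lem:alt} gives $\ell(h_n(e))\leq|L(h_n(e))|$, so the bound is
attained.
\end{proof}

\end{document}
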